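# The exact range of self-improvement of uniform subellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ter Elst and Robinson proved that a subelliptic estimate of order $\gamma$ for a divergence-form operator $H$ with $W^{m+1,\infty}$ coefficients implies $\operatorname{Dom}H^\alpha\subset W^{2\alpha\gamma,2}$ for $\alpha<(m+1+\gamma^{-1})/2$. We determine the exact range of $\alpha$, endpoint included, for all $m$ and $\gamma$. We also treat coefficients of any Hölder order $\kappa>0$. The class of such operators self-improves if and only if $\kappa>2-2\gamma$.

## 1. Introduction

### Setting

Write $W^s=W^{s,2}(\mathbb R^d)$, with norm $\|\cdot\|_s$, and put $\|\cdot\|=\|\cdot\|_0$, $W^\infty=\bigcap_sW^s$ and $D=-i\nabla$. For $\kappa=k+\theta$ with $k\in\mathbb N_0$ and $0<\theta\le1$, let $\mathcal C^\kappa=C_b^{k,\theta}$. Thus $\mathcal C^{m+1}=W^{m+1,\infty}$.

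Let $C(x)=(c_{ij}(x))_{i,j=0}^d$ be Hermitian and positive semidefinite. On $W^\infty$ define
$$\partial u=(iu,\partial_1u,\dots,\partial_du),\qquad h(u,v)=(C\partial u,\partial v),\qquad q(u,v)=h(u,v)+(u,v).$$
We write $q(u)=q(u,u)$. The form $h$ is *subelliptic of order* $\gamma\in(0,1]$ if
$$\|u\|_\gamma^2\lesssim q(u)\qquad(u\in W^\infty).$$

Let $\mathcal S(\kappa,\gamma)$ be the class of closable forms of this kind, in any dimension, that have coefficients in $\mathcal C^\kappa$ and are subelliptic of order $\gamma$. Closability is automatic if $\kappa>1-\gamma$ (see Section 2). Let $H$ be the self-adjoint operator associated with the closure of $h$. We study
$$\mathcal A(\kappa,\gamma)=\{\alpha\ge0:\ \operatorname{Dom}H^\alpha\subset W^{2\alpha\gamma}\text{ for every }h\in\mathcal S(\kappa,\gamma)\}.$$
By the closed graph theorem, the inclusion is equivalent to $\|u\|_{2\alpha\gamma}\lesssim\|(I+H)^\alpha u\|$. Interpolation gives $[0,\frac12]\subset\mathcal A(\kappa,\gamma)$.

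### Previous results

Fefferman and Phong [FP] proved the local estimate with $\alpha=1$ for smooth coefficients. Rothschild and Stein [RS] obtained the optimal local estimates for smooth Hörmander sums of squares. The best general result I know is that of ter Elst and Robinson [ER, Theorem 1.1]:
$$\big[0,\tfrac12(m+1+\gamma^{-1})\big)\subset\mathcal A(m+1,\gamma),\qquad m=1,2,\dots$$
Iterating their Theorem 2.8 in fact gives all $\alpha<1+m/(2\gamma)$, and this is the proper benchmark. They obtain the endpoint, and discuss optimality, only in the elliptic case $\gamma=1$.

### New results

Define
$$\gamma_*=\begin{cases}\gamma&\text{if }\gamma\le\max\{\frac13,\frac2{\kappa+2}\},\\[2pt] \frac12&\text{if }\max\{\frac13,\frac2{\kappa+2}\}<\gamma\le\frac12,\\[2pt] 1&\text{if }\gamma>\max\{\frac12,\frac2{\kappa+2}\},\end{cases}\qquad\quad \alpha_*=\frac{\kappa-1+2\gamma_*}{2\gamma}.$$

**Theorem 1.** Let $\kappa>0$ and $0<\gamma\le1$.

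1. If $\kappa>2-2\gamma$, then $[0,\alpha_*)\subset\mathcal A(\kappa,\gamma)\subset[0,\alpha_*]$. If in addition $\kappa$ is an integer, then $\mathcal A(\kappa,\gamma)=[0,\alpha_*]$.
2. If $\kappa\le2-2\gamma$, then $\mathcal A(\kappa,\gamma)=[0,\frac12]$.

In particular, for the operators of [ER] the exact range is
$$0\le\alpha\le\frac{m+2\gamma_*}{2\gamma}.$$
For example, take $m=3$ and $\gamma=2/5$. The range stated in [ER] is $\alpha<13/4$, iteration gives $\alpha<19/4$, and the exact range is $\alpha\le5$. For Lipschitz coefficients, which [ER] does not cover, the range is $[0,1]$ if $\gamma>\frac12$ and $[0,\frac12]$ otherwise.

Theorem 1 follows from four results. Call $s\in\mathbb R$ *allowed* if $s<\kappa-1$, or if $s=\kappa-1$ and $\kappa\in\mathbb N$.

**Theorem 2 (regularity).** Let $h\in\mathcal S(\kappa,\gamma)$ with $\kappa>2-2\gamma$. If $\alpha\ge0$ and $2(\alpha-1)\gamma$ is allowed, then $\operatorname{Dom}H^\alpha\subset W^{2\alpha\gamma}$.

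**Theorem 3 (gaps in the order).** $\mathcal S(\kappa,\gamma)=\mathcal S(\kappa,\gamma_*)$. For instance, with $W^{4,\infty}$ coefficients, any order greater than $\frac13$ implies order $\frac12$.

**Theorem 4 (upper limit).** Let $\kappa>2-2\gamma$, and assume one of the following:

- (i) $1/\gamma\in\mathbb N$;
- (ii) $\gamma\le2/(\kappa+2)$;
- (iii) $\gamma\le1/3$.

For every $N\in\mathbb N$ and $s>\kappa-1+2\gamma$ there is $h\in\mathcal S(\kappa,\gamma)$ with $\operatorname{Dom}H^N\not\subset W^s$. In cases (i) and (ii) the coefficients are real.

**Theorem 5 (threshold).** For $0<\gamma<s<1$ there is $h\in\mathcal S(2-2\gamma,\gamma)$ on $\mathbb R^2$, with real coefficients, such that $\bigcap_N\operatorname{Dom}H^N\not\subset W^s$.

*Proof of Theorem 1.* Let $\kappa>2-2\gamma$. Theorems 3 and 2 give
$$\operatorname{Dom}H^\alpha\subset\operatorname{Dom}H^{\alpha\gamma/\gamma_*}\subset W^{2\alpha\gamma}$$
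in the stated range. The pair $(\kappa,\gamma_*)$ always satisfies one of (i)–(iii). If $\alpha>\alpha_*$, apply Theorem 4 to this pair with $N\ge\alpha$ and $s=2\alpha\gamma$. Part 2 follows from Theorem 5, since $\mathcal C^{2-2\gamma}\subset\mathcal C^\kappa$ when $\kappa\le2-2\gamma$. ∎

Two questions are not settled here. One is the endpoint $\alpha_*$ for nonintegral $\kappa$. The other is whether restricting to real coefficients enlarges the range when $2/(\kappa+2)<\gamma<1/3$ and $1/\gamma\notin\mathbb N$. For all other parameters our counterexamples are real.

## 2. Regularity

We combine the double commutator method of [DS, ER] with a frequency decomposition in the style of Bony [B]. We use the standard fact that multiplication by a $\mathcal C^\kappa$ function is bounded on $W^t$ for $|t|<\kappa$. Hence
$$Lu=u+\partial^*C\partial u$$
is a well-defined distribution, depending continuously on $u\in W^t$, whenever $t>1-\kappa$.

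Suppose that $h$ is subelliptic of order $\gamma>1-\kappa$. If $(u_n)$ is $q$-Cauchy and $u_n\to0$ in $L^2$, then $u_n\to0$ in $W^\gamma$. So $q(u_n,u_l)\to0$ for each $l$, and $q(u_l)\le\limsup_nq(u_l-u_n)$, which tends to $0$ as $l\to\infty$. Thus $h$ is closable. By the same continuity, $(I+H)u=Lu$ for $u\in\operatorname{Dom}H\subset W^\gamma$.

Choose smooth real Littlewood–Paley multipliers $P_j$ with $\sum_{j\ge0}P_j^2=I$. The symbol of $P_0$ is supported in $|\xi|\le2$. For $j\ge1$, the symbol $p(2^{-j}\xi)$ of $P_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Put
$$u_k=P_k^2u,\qquad U_j=\sum_{|k-j|\le3}u_k,\qquad R_ju=P_jL(u-U_j),\qquad\kappa_0=\min\{\kappa,2\}.$$

**Lemma 6.** If $u\in W^t$ with $t>1-\kappa$, then
$$q(P_ju)=\operatorname{Re}(P_jLu-R_ju,P_ju)+O\big(2^{j(2-\kappa_0)}\|U_j\|^2\big).\tag{1}$$

*Proof.* Let $K_j$ be the convolution kernel of $P_j$, and let $T_j=[P_j,[P_j,C]]$. Then $T_jw(x)$ equals
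$$\iint K_j(y)K_j(z)\big[C(x-y-z)-C(x-y)-C(x-z)+C(x)\big]w(x-y-z)\,dy\,dz.$$
The bracket is $O((|y|+|z|)^{\kappa_0})$, so $\|T_j\|_{2\to2}\lesssim2^{-j\kappa_0}$. Expanding the commutator gives
$$q(P_jU_j)=\operatorname{Re}q(U_j,P_j^2U_j)-\tfrac12(T_j\partial U_j,\partial U_j).$$
Since $P_jU_j=P_ju$ and $P_jLU_j=P_jLu-R_ju$, this is (1). ∎

**Lemma 7.** If $t>1-\kappa$, $s$ is allowed, and $s<t+\kappa-2$, then
$$\sum_j2^{2js}\|R_ju\|^2\lesssim\|u\|_t^2.$$

*Proof.* Take $\chi\in C_c^\infty(\{|\xi|<1/8\})$ equal to $1$ near $0$, and let $C^{(l)}=(1-\chi(2^{-l}D))C$. Then $\|C^{(l)}\|_\infty\lesssim2^{-l\kappa}$. If $|j-k|\ge4$ and $l\le\max\{j,k\}$, the Fourier supports show that $P_jLu_k=P_j\partial^*C^{(l)}\partial u_k$. Hence
$$\|P_jLu_k\|\lesssim2^{j+k-\kappa\max\{j,k\}}\|u_k\|.\tag{2}$$
Since $t>1-\kappa$, we obtain
$$2^{js}\sum_{k\ge j+4}\|P_jLu_k\|\lesssim2^{j(s+2-\kappa-t)}\|u\|_t,$$
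which is square summable in $j$.

For the remaining terms we claim that, for each fixed $k$,
$$\Big(\sum_{j\ge k+4}2^{2js}\|P_jLu_k\|^2\Big)^{1/2}\lesssim2^{k(s+2-\kappa)}\|u_k\|.\tag{3}$$
If $s<\kappa-1$, this follows from (2). If $s=\kappa-1$ and $\kappa\in\mathbb N$, the left side is $\lesssim\|C^{(k)}\partial u_k\|_\kappa$. Leibniz's rule and the bounds $\|\nabla^nC^{(k)}\|_\infty\lesssim2^{k(n-\kappa)}$ for $0\le n\le\kappa$ show that this is $\lesssim2^k\|u_k\|$. This proves (3).

Now sum (3) over $k$ by the triangle inequality, using $t>s+2-\kappa$. ∎

*Proof of Theorem 2.* Put $\delta=\gamma-1+\kappa_0/2$. Then $\delta>0$ and $2\delta\le\kappa-2+2\gamma$. Subellipticity gives $2^{2j\gamma}\|P_ju\|^2\lesssim q(P_ju)$. Inserting (1) and solving the quadratic inequality, we get
$$2^{2j\gamma}\|P_ju\|\lesssim\|P_jLu\|+\|R_ju\|+2^{j(2\gamma-\delta)}\|U_j\|.\tag{4}$$

Suppose that $u\in W^t$ with $t>1-\kappa$, and that $Lu\in W^s$ with $s$ allowed. The number $s'=\min\{s,t+\delta-2\gamma\}$ is allowed and is less than $t+\kappa-2$. Multiply (4) by $2^{js'}$ and apply Lemma 7. This gives $u\in W^{\min\{s+2\gamma,\,t+\delta\}}$. After finitely many repetitions we obtain
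$$u\in W^t,\quad t>1-\kappa,\quad Lu\in W^s,\quad s\text{ allowed}\quad\Longrightarrow\quad u\in W^{s+2\gamma}.\tag{5}$$
This applies to $u\in\operatorname{Dom}H$, with $t=\gamma$.

*The case $\kappa\ge1$.* Here $s=0$ is allowed, so $\operatorname{Dom}H\subset W^{2\gamma}$. Interpolation gives the theorem for $\alpha\le1$. If $\alpha>1$ and $u\in\operatorname{Dom}H^\alpha$, then by induction $Lu\in\operatorname{Dom}H^{\alpha-1}\subset W^{2(\alpha-1)\gamma}$. Now apply (5).

*The case $\kappa<1$.* Fix $\sigma$ with $1<\sigma<\kappa-1+2\gamma$, and put $s=\sigma-2\gamma<0$. By (5), $\operatorname{Dom}H\subset W^\sigma$. Let $0\ne u\in\operatorname{Dom}H$ and $J\ge0$. For $j>J$ use (4), together with Lemma 7 for $t=\sigma-\delta>1-\kappa$. For $j\le J$ use $\|P_ju\|\le\|u\|$. This gives
$$\|u\|_\sigma\lesssim2^{J\sigma}\|u\|+2^{Js}\|Lu\|+\|u\|_{\sigma-\delta}.$$
The last term is absorbed by interpolation between $L^2$ and $W^\sigma$. Choosing $2^{2J\gamma}\asymp\|Lu\|/\|u\|\ge1$, we get
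$$\|u\|_\sigma\lesssim\|u\|^{1-\theta}\|Lu\|^\theta,\qquad\theta=\sigma/(2\gamma)<1.$$
Thus $(L^2,\operatorname{Dom}H)_{\theta,1}\subset W^\sigma$. For $0<\eta<1$, the reiteration theorem yields
$$\operatorname{Dom}H^{\eta\theta}=\big(L^2,(L^2,\operatorname{Dom}H)_{\theta,1}\big)_{\eta,2}\subset W^{\eta\sigma}.$$
Varying $\eta$ and $\sigma$ gives the full range. ∎

## 3. Gaps in the order: proof of Theorem 3

Let $A=(c_{ij})_{i,j\ge1}$ and $a(u)=(A\nabla u,\nabla u)$. The triangle inequality for $\|C^{1/2}\cdot\|$ gives $q(u)\asymp a(u)+\|u\|^2$. So we may assume $h=a$. There are two cases to prove.

### 3.1. Order $\gamma>2/(2+\kappa_0)$ implies order $1$

This is a standard wave packet argument. Fix a real even $g\in C_c^\infty$ with $\|g\|=1$. For $x_0\in\mathbb R^d$, a real unit vector $\omega$ and $\mu\ge1$, put
$$u(x)=\ell^{-d/2}g((x-x_0)/\ell)\,e^{i\mu\omega\cdot x},\qquad\ell=\mu^{-2/(2+\kappa_0)}.$$
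Since $g$ is even,
$$\int\langle A(x_0+\ell y)\omega,\omega\rangle g(y)^2\,dy=\langle A(x_0)\omega,\omega\rangle+O(\ell^{\kappa_0}).$$
Subellipticity therefore gives
$$\mu^{2\gamma}\lesssim\mu^2\langle A(x_0)\omega,\omega\rangle+\mu^{4/(2+\kappa_0)}.$$
Fixing $\mu$ large, we find $\langle A(x_0)\omega,\omega\rangle\ge c>0$ uniformly in $x_0$ and $\omega$. Gårding's inequality for bounded, uniformly continuous coefficients gives order $1$.

### 3.2. If $\kappa>2$ and $\nu=\min\{\kappa,4\}$, order $\gamma>2/(2+\nu)$ implies order $1/2$

The localization below is in the spirit of Melin's inequality [Me]. Suppose that order $1/2$ fails, and let $R$ be large. All implied constants are independent of $R$ and of the frequency $\lambda$.

**Step 1: one dyadic annulus.** Sum (1) over $j$ and use Lemma 7 with $s=t=0$. This gives $\sum_jq(P_ju)\lesssim q(u)$. Since order $1/2$ fails, there are arbitrarily large $\lambda$ and functions $u\neq0$, with spectrum in $\lambda/2\le|\xi|\le2\lambda$, such that
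$$a(u)\le R^{-2}\lambda\|u\|^2=\rho^{-2}\|u\|^2,\qquad\rho:=R\lambda^{-1/2}.$$
For fixed $R$ we may thus take $\rho$ as small as we wish. Put $b=\rho\lambda$, so that $b\ge\rho^{-1}$.

**Step 2: localization in phase space.** Take a real even $m_0\in C_c^\infty(\{|\xi|<1\})$ with $\int m_0^2=1$. Let $M_\eta=b^{-d/2}m_0((D-\eta)/b)$, and let $K$ be the convolution kernel of $M_0$. Plancherel's theorem in $\eta$ gives
$$\int\|M_\eta u\|^2d\eta=\|u\|^2,\qquad\int a(M_\eta u)\,d\eta=((A*k)\nabla u,\nabla u),$$
where $k=(2\pi)^d|K|^2$. This $k$ is an even probability density with second moment $O(b^{-2})$. Hence $\|A*k-A\|_\infty\lesssim b^{-2}$, and the second integral is $\lesssim\rho^{-2}\|u\|^2$. So some $w=M_\eta u\ne0$ satisfies
$$a(w)\lesssim\rho^{-2}\|w\|^2,\qquad\|(D-\eta)w\|\le b\|w\|,\qquad|\eta|\asymp\lambda.$$

Take a smooth partition $\sum\theta_n^2=1$ with supports of diameter at most $\rho$ and $\sum|\nabla\theta_n|^2\lesssim\rho^{-2}$. Then
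$$\sum_n\big(\rho^2a(\theta_nw)+b^{-2}\|(D-\eta)\theta_nw\|^2\big)\lesssim\sum_n\|\theta_nw\|^2.$$
Normalizing a suitable $\theta_nw$, we obtain $v\in C_c^\infty$, with support of diameter at most $\rho$, such that
$$\|v\|=1,\qquad a(v)\lesssim\rho^{-2},\qquad\|(D-\eta)v\|\lesssim b.$$

**Step 3: centring.** Let $x_0=\int x|v|^2$ and $\xi_0=\int\bar v\,Dv\in\mathbb R^d$. Then $|\xi_0-\eta|\lesssim b$, so $|\xi_0|\asymp\lambda$. Put $\omega=\xi_0/|\xi_0|$ and $T=|\xi_0|\rho^2\asymp R^2$. Define $g$ and $G$ by
$$v(x)=\rho^{-d/2}g((x-x_0)/\rho)\,e^{i\xi_0\cdot x},\qquad G=T^{-1}Dg.$$
Then $g$ is supported in the unit ball, and
$$\|g\|=1,\qquad\|G\|\lesssim1,\qquad\int y|g|^2\,dy=0,\qquad\int\bar g\,G\,dy=0.\tag{6}$$

**Step 4: rescaling and reflection.** For $0<|\ell|\le1$ let
$$v_\ell(x)=|\ell|^{-d/2}g((x-x_0)/\ell)\,e^{iT\ell^{-2}\omega\cdot x}.$$
Then $v_\rho=v$ and $a(v_\ell)=T^2\ell^{-4}F(\ell)$, where
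$$F(\ell)=\int\big\langle A(x_0+\ell y)(\omega g+\ell G),\,\omega g+\ell G\big\rangle\,dy\ge0.$$
By (6), $F$ is uniformly bounded in $\mathcal C^\nu[-1,1]$ and $F'(0)=0$. Also $F(\rho)\lesssim T^{-2}\rho^2$. Taylor's formula and $F(0)\ge0$ give the upper bounds
$$F(0)\lesssim\rho^2,\qquad F''(0)\lesssim T^{-2}+\rho^{\min\{\nu,3\}-2}.$$

Choose $\ell=T^{-2/(\nu-2)}$, so that $\ell^\nu=T^{-2}\ell^2$. Since $T\asymp R^2$, we may take $\lambda$ so large that $\rho^2\le\ell^\nu$ and $\rho^{\min\{\nu,3\}-2}\le T^{-2}$. The odd Taylor terms cancel in $F(\ell)+F(-\ell)$, so
$$F(\ell)\le F(\ell)+F(-\ell)=2F(0)+F''(0)\ell^2+O(\ell^\nu)\lesssim T^{-2}\ell^2.$$
Thus $a(v_\ell)\lesssim\ell^{-2}$.

On the other hand, put $\mu=T\ell^{-2}=\ell^{-(\nu+2)/2}$. Then $\|(D-\mu\omega)v_\ell\|\lesssim\mu\ell$, so Chebyshev's inequality gives $\|v_\ell\|_\gamma^2\gtrsim\mu^{2\gamma}$ for large $R$. Subellipticity now gives $\ell^{-\gamma(\nu+2)}\lesssim\ell^{-2}$. This is false as $R\to\infty$, because $\ell\to0$ and $\gamma(\nu+2)>2$. ∎

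## 4. The upper limit: proof of Theorem 4

We construct high-frequency functions of nearly minimal energy that are spread over a large set. A small rough perturbation of the operator then couples them to low frequencies.

Write $x=(y,t)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, and let $\xi$ be the variable dual to $t$. For $0<\varepsilon<1$, an *$\varepsilon$-family* consists of numbers $\lambda=\lambda_k\to\infty$, Hermitian matrices $A_k(y)\ge0$, and Schwartz functions $v_k(x)$, with the following properties uniformly in $k$:

- **(F1)** The $A_k$ are bounded in $\mathcal C^\kappa$, and $\|u\|_\gamma^2\lesssim(A_k\nabla u,\nabla u)+\|u\|^2$.
- **(F2)** The Fourier transform of $v_k$ in $t$ is supported in $|\xi|\ge\lambda/2$.
- **(F3)** $\|\nabla^jv_k\|+\|\nabla^jv_k\|_\infty\lesssim_j\lambda^j$ for every $j\ge0$.
- **(F4)** $\|\operatorname{div}A_k\nabla v_k\|\lesssim\lambda^{2\gamma+\varepsilon}$.
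- **(F5)** $\int_B|\nabla v_k|^2\gtrsim\lambda^{2-\varepsilon}$ for a fixed ball $B$.

### 4.1. The perturbation

**Lemma 8.** Let $\kappa>2-2\gamma$. If an $\varepsilon$-family exists for every $\varepsilon$, then the conclusion of Theorem 4 holds. If the $A_k$ are real, so are the coefficients of the counterexample.

*Proof.* Note that $s>1$. Choose $\varepsilon$ with
$$(4N+6)\varepsilon<\min\{s-(\kappa-1+2\gamma),\,1,\,\kappa\}.\tag{7}$$
Multiplying $v_k$ by $i$ if necessary, we may assume that (F5) holds for $\operatorname{Re}v_k$. Put
$$b_k=\lambda_k^{-\kappa-1}\nabla\operatorname{Re}v_k.$$
By (F3), these real vector fields are bounded in $\mathcal C^\kappa$, and $\|b_k\|_\infty\lesssim\lambda_k^{-\kappa}$.

*The form.* Add a variable $z\in\mathbb R$. Choose $0\le\theta\in C_c^\infty(\mathbb R)$ with $\sum_{k\in\mathbb Z}\theta(z-k)=1$ and $\theta=1$ on $[-\frac14,\frac14]$. Put $A_k=I$ and $b_k=0$ for $k\le0$, and define
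$$A=\sum_k\theta(z-k)A_k,\qquad b=\sum_k\theta(z-k)b_k,\qquad Z=\partial_z+b\cdot\nabla_x,$$
$$h(u)=(A\nabla_xu,\nabla_xu)+\|Zu\|^2.$$
The coefficients lie in $\mathcal C^\kappa$. Applying (F1) for each $z$ gives $\|\langle D_x\rangle^\gamma u\|^2\lesssim q(u)$, where $\langle p\rangle=(1+|p|^2)^{1/2}$. Since $1-\gamma<\kappa$, we also have
$$\|\langle D_x\rangle^{\gamma-1}\partial_zu\|\lesssim\|Zu\|+\|\langle D_x\rangle^\gamma u\|.$$
The inequality $|\zeta|^\gamma\le\langle p\rangle^\gamma+|\zeta|\langle p\rangle^{\gamma-1}$ now shows that $h\in\mathcal S(\kappa,\gamma)$.

*Test functions.* Suppose that $\operatorname{Dom}H^N\subset W^s$. The inclusion is then continuous. Fix a real nonzero $\beta\in C_c^\infty(-\frac14,\frac14)$ and a function $\varphi\in C_c^\infty$ with $\varphi\ge1_B$. For large $k$ put
$$\psi=\varphi(x)\beta'(z-k),\qquad V=v_k(x)\beta(z-k),\qquad w=(b_k\cdot\nabla v_k)(x)\,\beta'(z-k),$$
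$$u=\exp(-\lambda^{-4\varepsilon}H)\psi.$$
Since $q(\psi)\lesssim1$, the spectral theorem gives
$$\|u-\psi\|\lesssim\lambda^{-2\varepsilon},\qquad\|u\|_s+\|Hu\|_s\lesssim E:=\lambda^{4(N+1)\varepsilon}.$$

*Lower bound.* We have $\|w\|\lesssim\lambda^{1-\kappa}$ and
$$\operatorname{Re}(\psi,w)=\|\beta'\|^2\lambda^{-\kappa-1}\int\varphi\,|\nabla\operatorname{Re}v_k|^2\gtrsim\lambda^{1-\kappa-\varepsilon}.$$
Hence $|(u,w)|\gtrsim\lambda^{1-\kappa-\varepsilon}$ for large $k$.

*Upper bound.* Since $u\in W^1$, we may expand $(Hu,V)=h(u,V)$ and integrate by parts:
$$(u,w)=-(Hu,V)-(u,\operatorname{div}_xA_k\nabla_xV+\partial_z^2V)+(b_k\cdot\nabla_xu,ZV).$$
As $A_k$ is independent of $t$, the second arguments of the first two pairings on the right have spectrum in $|\xi|\ge\lambda/2$. Also $\|ZV\|\lesssim1+\lambda^{1-\kappa}$. Therefore
$$|(u,w)|\lesssim E\big(\lambda^{2\gamma+\varepsilon-s}+\lambda^{-\kappa}+\lambda^{1-2\kappa}\big).$$

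Together the two bounds give
$$1\lesssim\lambda^{(4N+6)\varepsilon}\big(\lambda^{\kappa-1+2\gamma-s}+\lambda^{-1}+\lambda^{-\kappa}\big),$$
which contradicts (7) as $k\to\infty$. ∎

### 4.2. Tools for the constructions

We use an elementary form of the uncertainty principle (compare [F]). Let $Q$ be a cube of side $\rho$. Suppose that $V\ge0$, and that $V\gtrsim\rho^{-2}$ on a fixed proportion of $Q$. Poincaré's inequality gives
$$\rho^{-2}\int_Q|g|^2\lesssim\int_Q\big(|\nabla g|^2+V|g|^2\big).\tag{8}$$

Let $P$ be a vector-valued polynomial of degree at most $r-1$, whose coefficient vector has norm $\gtrsim X$, where $X\ge1$. Then, for $g$ supported in $|y|\le5$,
$$X^{2/r}\|g\|^2\lesssim\|\nabla g\|^2+\|Pg\|^2.\tag{9}$$
To see this, cover the ball by a grid of cubes $Q$ of side $\rho=X^{-1/r}$. Equivalence of norms on polynomials gives $\sup_Q|P|\gtrsim\rho^{r-1}X=\rho^{-1}$. It also shows that $|P|\ge\frac12\sup_Q|P|$ on a fixed proportion of $Q$. Now sum (8).

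Next, it suffices to construct matrices $A_k'(y)\ge0$ that are locally bounded in $\mathcal C^\kappa$ and satisfy the estimate in (F1) for $u$ supported in $|y|\le5$, provided that $v_k$ is supported in $|y|<3$. Indeed, put $A_k=\theta_0A_k'+\theta_1I$, with smooth nonnegative cutoffs in $y$ chosen as follows. The function $\theta_0$ has compact support and equals $1$ on $|y|\le5$. The function $\theta_1$ vanishes on $|y|\le3$ and equals $1$ on $|y|\ge4$. Splitting $u$ smoothly into parts supported in $|y|\le5$ and $|y|\ge4$ gives (F1).

We fix the following notation.

- $\chi(t)\not\equiv0$ has Fourier transform in $C_c^\infty(\{|\xi|<1\})$. In particular, $\chi$ is entire.
- $\phi\in C_c^\infty(\{|y|<1\})$ equals $1$ on $|y|\le\frac12$.
- $\Gamma_\ell=2\ell\mathbb Z^{n_1}\cap[0,1]^{n_1}$.

In each sum defining $v$ below, the terms have disjoint supports in $y$.

### 4.3. Case (i): $\gamma=1/r$

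Take $y\in\mathbb R$, $t=(t_0,\dots,t_{r-1})$, and the form
$$\|\partial_yu\|^2+\|Yu\|^2,\qquad Y=\sum_{j=0}^{r-1}y^j\partial_{t_j}.$$
The Fourier transform in $t$ and (9) give the local version of (F1).

Let $\xi(a)$ be the coefficient vector of the polynomial $(y-a)^{r-1}$, so that $1\le|\xi(a)|\lesssim1$ for $a\in[0,1]$. With $\ell=\lambda^{-1/r}$, put
$$v=\chi(t)\sum_{a\in\Gamma_\ell}\phi\Big(\frac{y-a}\ell\Big)e^{i\lambda\xi(a)\cdot t}.$$
For large $\lambda$, properties (F2), (F3) and (F5) are immediate. On the support of each term, $\lambda|y-a|^{r-1}\le\ell^{-1}$. Hence $\|\partial_y^2v\|+\|Y^2v\|\lesssim\ell^{-2}=\lambda^{2\gamma}$, which gives (F4).

### 4.4. Case (ii): $p:=2/\gamma-2\ge\kappa$

Fix a large integer $M$. Call all intervals $[n,n+1]$, $n\in\mathbb Z$, *retained* at level $0$. Divide each retained interval of level $k$ into $M$ equal parts. Call the first part a *gap*, and retain the others at level $k+1$.

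On a gap $J=[e,e+|J|]$ define
$$W(e+|J|\sigma)=|J|^p\big(\sigma(1-\sigma)\big)^p,\qquad0\le\sigma\le1,$$
and put $W=0$ elsewhere. These bumps are uniformly bounded in $\mathcal C^p(\mathbb R)$ and have disjoint interiors. Their derivatives of order less than $p$ vanish at their endpoints. Hence $W\in\mathcal C^p\subset\mathcal C^\kappa$. Take $A_k=\operatorname{diag}(1,W(y))$ on $\mathbb R^2$.

An $M$-adic interval of length $\rho\le1$ either lies in a gap or contains a gap of length $\rho/M$. In both cases $W\gtrsim_M\rho^p$ on a fixed proportion of it. For $|\xi|\ge1$ choose $\rho\asymp|\xi|^{-\gamma}$, so that $\xi^2\rho^p\asymp\rho^{-2}$. Then (8) with $V=\xi^2W$ gives (F1).

Put $\ell=M^{-k}$ and $\lambda=\ell^{-1/\gamma}$. Let $a$ run over the midpoints of the retained intervals of level $k$ in $[0,1]$, and put
$$v=\chi(t)e^{i\lambda t}\sum_a\phi\big(2(y-a)/\ell\big).$$
Properties (F2) and (F3) are clear. On these intervals $\lambda^2W\le\lambda^2\ell^p=\ell^{-2}=\lambda^{2\gamma}$, which gives (F4). Their total length is $(1-1/M)^k$, which is at least $\lambda^{-\varepsilon}$ if $M$ is large. This gives (F5).

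### 4.5. Case (iii): $\gamma\le1/3$

We use complex vector fields of tube type, as studied in [Ma, DH]. That complex structures can have arbitrary real subelliptic exponents is known for the $\bar\partial$-Neumann problem [CD, Theorem 7.2].

Put $\eta=\varepsilon/2$ and $\ell=\lambda^{-(1-\eta)/3}$. Let $y\in\mathbb R^2$ and $t\in\mathbb R^5$, and define
$$\Psi(y)=\operatorname{Re}(y_1+iy_2)^3-2\ell|y|^2,\qquad\Phi(y)=(y_1,\ y_2,\ y_1^2-y_2^2,\ y_1y_2,\ \Psi(y)).$$
Consider the form
$$\sum_{j=1}^2\|X_ju\|^2+\ell^{6-6\gamma}\|\nabla u\|^2,\qquad X_j=\partial_{y_j}+i\,\partial_j\Phi(y)\cdot\nabla_t.\tag{10}$$
Its coefficients are polynomials in $y$ whose coefficients are uniformly bounded.

*Subellipticity.* Write $\Phi_\xi=\xi\cdot\Phi$. After the Fourier transform in $t$, the first part of (10) becomes
$$\|(\nabla-\nabla\Phi_\xi)g\|^2=\|\nabla g\|^2+\|(\nabla\Phi_\xi)g\|^2-8\ell\xi_5\|g\|^2,$$
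because $\operatorname{div}\nabla\Phi_\xi=-8\ell\xi_5$. The polynomial $\nabla\Phi_\xi$ has degree at most $2$, and its coefficient norm is $\asymp|\xi|$ uniformly in $\ell$. Let $c_1>0$ be a small constant, and let $g$ be supported in $|y|\le5$.

- If $|\xi|\le1$, the expression is at least $\|\nabla g\|^2-8\|g\|^2$.
- If $1\le|\xi|\le c_1\ell^{-3}$, then $\ell|\xi|\le c_1^{1/3}|\xi|^{2/3}$. By (9), the expression is $\gtrsim\|\nabla g\|^2+|\xi|^{2/3}\|g\|^2$.
- If $|\xi|\ge c_1\ell^{-3}$, use the second part of (10), since $\ell^{6-6\gamma}X^2\gtrsim X^{2\gamma}$ for all $X\ge|\xi|$.

As $\gamma\le1/3$, this proves the local version of (F1).

*The functions $v$.* The polynomial $\Psi(y-a)-\Psi(y)$ is harmonic of degree at most $2$. Hence
$$\Psi(y-a)=\xi(a)\cdot\Phi(y)+\text{const},$$
where $\xi_5(a)=1$ and $|\xi(a)|\lesssim1$ for $a\in[0,1]^2$. Put
$$v=\chi(t-i\Phi(y))\sum_{a\in\Gamma_\ell}\phi\Big(\frac{y-a}\ell\Big)\exp\big(\lambda\Psi(y-a)+i\lambda\xi(a)\cdot t\big).$$
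For $p$ in a bounded subset of $\mathbb R^5$, the functions $\chi(\cdot-ip)$ have spectrum in the unit ball and are bounded in the Schwartz space. Moreover,
$$-3\ell|y|^2\le\Psi(y)\le-\ell|y|^2\qquad(|y|\le\ell).\tag{11}$$
These facts give (F2) and (F3).

The $X_j$ annihilate every entire function of $t-i\Phi(y)$. So in $X_jv$ only the derivatives of the cutoffs survive. On their supports, (11) gives $\lambda\Psi(y-a)\le-\lambda\ell^3/4=-\lambda^\eta/4$. Thus $\|X_j^*X_jv\|$ decays faster than any power of $\lambda$. The second part of (10) contributes $O(\ell^{6-6\gamma}\lambda^2)=O(\lambda^{2\gamma+2\eta})$. This proves (F4).

Finally, $\lambda\Psi(y-a)\ge-3$ on the discs $|y-a|\le\ell\lambda^{-\eta/2}$, whose total area is $\asymp\lambda^{-\eta}$. By analyticity and compactness, $\int_{|t|\le1}|\chi(t-ip)|^2dt\gtrsim1$ for bounded $p$. So $\int_{|t|\le1}|\nabla_tv|^2dt\gtrsim\lambda^2$ for $y$ in these discs and large $\lambda$. This proves (F5).

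Lemma 8 now gives Theorem 4 in all three cases. ∎

## 5. The threshold: proof of Theorem 5

We iterate a neutral inclusion, an idea going back to Hashin and Shtrikman [HS], along a Cantor set. The iteration resembles the construction of quasiconformal maps in [GV].

Let $\kappa=2-2\gamma\in(0,2)$ and $Q=[0,1]^2$. For small $\rho$ put $\mu=\rho^\kappa$ and $N=\lfloor1/(2\mu)\rfloor$, so that
$$\tfrac14\le N\mu\le\tfrac12.$$
Note that $N\rho^2\to0$ as $\rho\to0$. Fix $\rho$ so small that $\rho^{2\gamma-2s}>16$ and the interior of $Q$ contains $N$ disjoint closed squares $Q_i=S_iQ$, where $S_ix=\rho x+p_i$. From now on, constants may depend on $\rho$.

### Step 1: the building block

Since $N\mu\le\frac12$, the interior of $Q$ also contains $N$ disjoint closed rectangles $T_iQ$, where $T_ix=\frac12(x_1,\mu x_2)+r_i$.

There is a smooth orientation-preserving diffeomorphism $f=(f_1,f_2)$ of $\mathbb R^2$ that is the identity outside a compact subset of $\operatorname{int}Q$ and equals $T_iS_i^{-1}$ near $Q_i$. To construct it, shrink the squares, move them without collisions to the centres of the rectangles, and expand them. Extend the affine velocity fields of this motion by disjoint cutoffs, and take the resulting flow.

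The field $F=(\partial_2f_2,-\partial_1f_2)$ is divergence free, and $F\cdot\nabla f_1=\det f'>0$. The real symmetric matrix
$$\frac{FF^T}{F\cdot\nabla f_1}+\nabla^\perp f_1(\nabla^\perp f_1)^T$$
is positive definite and maps $\nabla f_1$ to $F$. So does $I$ near $\mathbb R^2\setminus\operatorname{int}Q$, and so does $\mu I$ near each $Q_i$. A partition of unity gives a smooth real positive definite matrix $B$ such that
$$\operatorname{div}B\nabla f_1=0,\qquad B=I\text{ near }\mathbb R^2\setminus\operatorname{int}Q,\qquad B=\mu I\text{ near each }Q_i.$$

### Step 2: iteration

Put $A_0=I$ and $u_0=x_1$. Outside $\bigcup_iQ_i$ let $A_{n+1}=B$ and $u_{n+1}=f_1$. On $Q_i$ let
$$A_{n+1}=\mu\,A_n\circ S_i^{-1},\qquad u_{n+1}=\tfrac12\,u_n\circ S_i^{-1}+(r_i)_1.$$
By induction these functions are smooth, and $\operatorname{div}A_n\nabla u_n=0$.

For a word $w=i_1\dots i_n$ put
$$S_w=S_{i_1}\cdots S_{i_n},\qquad Q_w=S_wQ,\qquad\Omega_w=Q_w\setminus\bigcup_iQ_{wi}.$$
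Let $K_n=\bigcup_{|w|=n}Q_w$. The set $K=\bigcap_nK_n$ has measure zero.

Outside $K_n$ we have $A_{n+1}=A_n$ and $u_{n+1}=u_n$. On $Q_w$ with $|w|=n$,
$$A_n=\mu^nI,\qquad A_{n+1}=\mu^nB\circ S_w^{-1},$$
$$\nabla u_n=(2\rho)^{-n}e_1,\qquad u_{n+1}-u_n=2^{-n}(f_1-x_1)\circ S_w^{-1}.\tag{12}$$
Hence $A_n\to A$ and $u_n\to u$ uniformly.

Let $\delta(x)=\min\{1,\operatorname{dist}(x,K)\}$. Then $\delta\asymp\rho^n$ on $K_n\setminus K_{n+1}$, and $\delta\asymp1$ outside $Q$. Therefore $A=0$ on $K$, while off $K$
$$A\asymp\delta^\kappa I,\qquad|\nabla^jA|\lesssim\delta^{\kappa-j}\quad(j=0,1,2).$$
Treating the cases $|x-x'|\le\delta(x)/2$ and $|x-x'|>\delta(x)/2$ separately shows that $A\in\mathcal C^\kappa$. Let $h(g)=(A\nabla g,\nabla g)$.

### Step 3: subellipticity

Let $g\in W^\infty$, and let $m_w$ be its mean on $\Omega_w$. Put
$$b_n^2=\mu^n\sum_{|w|=n}|m_w|^2,\qquad E_n^2=\mu^n\int_{K_n\setminus K_{n+1}}|\nabla g|^2.$$
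The sets $\Omega_w\cup\Omega_{wi}$ are connected Lipschitz regions with finitely many shapes up to similarity. The scale-invariant Poincaré inequality in the plane gives
$$|m_{wi}-m_w|^2\lesssim\int_{\Omega_w\cup\Omega_{wi}}|\nabla g|^2.$$
Hence $b_{n+1}\le\sqrt{N\mu}\,b_n+O(E_n+E_{n+1})$. Since $N\mu\le\frac12$, $b_0\lesssim\|g\|$ and $\sum E_n^2\lesssim h(g)$, it follows that $\sum b_n^2\lesssim q(g)$.

Poincaré's inequality on each $\Omega_w$, together with $\rho^{2-2\gamma}=\mu$, now gives the Hardy inequality
$$\int\delta^{-2\gamma}|g|^2\lesssim\|g\|^2+\sum_n(b_n^2+E_n^2)\lesssim q(g).\tag{13}$$

Split the Gagliardo integral $\iint|g(x+z)-g(x)|^2|z|^{-2-2\gamma}\,dx\,dz$ into two parts.

- Where $|z|>\delta(x)/2$, we also have $|z|>\delta(x+z)/3$. This part is therefore $\lesssim\int\delta^{-2\gamma}|g|^2$.
- Where $|z|\le\delta(x)/2$, we have $|z|\le\delta(x+\theta z)$ for $0\le\theta\le1$. Use $|g(x+z)-g(x)|^2\le|z|^2\int_0^1|\nabla g(x+\theta z)|^2d\theta$ and change variables. This part is $\lesssim\int\delta^{2-2\gamma}|\nabla g|^2\lesssim h(g)$.

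By (13), $\|g\|_\gamma^2\lesssim q(g)$. Since $\kappa>1-\gamma$, the form is closable, so $h\in\mathcal S(\kappa,\gamma)$.

### Step 4: a rough function in the domain of every power

Take $\zeta\in C_c^\infty$ equal to $1$ near $Q$. By (12) and the bound $|A|\lesssim\mu^n$ on $K_n$,
$$h(u_{n+1}-u_n)\lesssim(N\mu/4)^n,\qquad\|(A-A_n)\nabla u_n\|^2\lesssim(N\mu^2/4)^n.$$
Thus $\zeta u_n\to\zeta u$ in the form norm. The function
$$\psi=-\operatorname{div}A_n\nabla(\zeta u_n)$$
is independent of $n$ and lies in $C_c^\infty(\mathbb R^2\setminus Q)$. Passing to the limit in the weak formulation gives $\zeta u\in\operatorname{Dom}H$ and $H(\zeta u)=\psi$. Since $A=I$ outside $Q$, the operator $H$ maps $C_c^\infty(\mathbb R^2\setminus Q)$ into itself. So $\zeta u$ lies in the domain of every power of $H$.

On $\Omega_w$ with $|w|=n$, we have $u=2^{-n}f_1\circ S_w^{-1}+\text{const}$. Restrict the Gagliardo integral of order $s$ for $\zeta u$ to $\bigcup_{|w|=n}\Omega_w\times\Omega_w$. Since $f_1$ is not constant on $\Omega_\emptyset$, scaling shows that this part equals
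$$c\,N^n4^{-n}\rho^{n(2-2s)}=c\,\big(N\mu\,\rho^{2\gamma-2s}/4\big)^n\ge c\,\big(\rho^{2\gamma-2s}/16\big)^n$$
for a constant $c>0$. This tends to infinity with $n$. Hence $\zeta u\notin W^s$. ∎
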